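\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand*{\arraystretch}{1.3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Torsion over quintic fields: a short proof]{A short proof of the classification of the torsion of rational elliptic curves over quintic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05; Secondary: 11R21}
\keywords{Elliptic curves, torsion subgroup, isogenies, quintic number fields.}

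\begin{abstract}
Gonz\'alez--Jim\'enez determined the torsion subgroups that an elliptic curve defined over $\Q$ can have over a quintic number field $K$, and how they grow from the rational torsion. We give a short proof of these results that needs neither a computer nor a classification of Galois images. The main observation is that, when $K$ is not Galois, the five conjugates of a new torsion point form an arithmetic progression. Dividing by its common difference makes all the torsion rational, and Mazur's theorem applies.
\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, an elliptic curve $E$ over a number field $K$ has a finite torsion subgroup $E(K)_{\tors}$. Write $\Phi(d)$ for the set of groups, up to isomorphism, obtained in this way from fields of degree $d$, and $\cC_n$ for a cyclic group of order $n$. Mazur's torsion theorem \cite{Mazur1977} says that
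$$
\Phi(1)=\{\cC_n \mid n=1,\dots,10,12\}\cup\{\cC_2\times\cC_{2m}\mid m=1,\dots,4\},
$$
and each of these groups occurs for infinitely many $j$-invariants. For curves with complex multiplication (CM) over $\Qbar$, Olson \cite{Olson} showed that the corresponding set is
$$
\Phi^{\cm}(1)=\{\cC_1,\ \cC_2,\ \cC_3,\ \cC_4,\ \cC_6,\ \cC_2\times\cC_2\}.
$$

Let $\Phi_\Q(d)\subseteq\Phi(d)$ consist of the groups that come from curves defined over $\Q$, and $\Phi^{\cm}_\Q(d)$ of those that come from CM curves defined over $\Q$. Najman \cite{N16} found $\Phi_\Q(2)$ and $\Phi_\Q(3)$, and Gonz\'alez--Jim\'enez and Najman \cite{GJN} found $\Phi_\Q(4)$ and $\Phi_\Q(p)$ for primes $p\ge 7$. The quintic case is the main theorem of Gonz\'alez--Jim\'enez \cite{GJ}, and our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1]{GJ}}]\label{main1}
We have
$$
\Phi_\Q(5)=\Phi(1)\cup\{\cC_{11},\cC_{25}\}\qquad\text{and}\qquad \Phi^{\cm}_\Q(5)=\Phi^{\cm}(1)\cup\{\cC_{11}\}.
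$$
\end{theorem}

The argument also gives the two refinements proved in \cite{GJ}. For $G\in\Phi(1)$, let $\Phi_\Q(5,G)$ be the set of groups $E(K)_{\tors}$, where $K$ is quintic and $E/\Q$ has $E(\Q)_{\tors}\simeq G$.

\begin{theorem}[{\cite[Theorem 2]{GJ}}]\label{main2}
Let $G\in\Phi(1)$. A group $H$ lies in $\Phi_\Q(5,G)$ if and only if $H=G$ or $(G,H)$ is one of
$$
(\cC_1,\cC_5),\qquad(\cC_2,\cC_{10}),\qquad(\cC_1,\cC_{11}),\qquad(\cC_5,\cC_{25}).
$$
The pair $(\cC_1,\cC_{11})$ occurs exactly for the curves \texttt{121a2}, \texttt{121b1} and \texttt{121c2}. Each of the other pairs, including those with $H=G$, occurs for infinitely many $j$-invariants.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{GJ}}]\label{main3}
Let $E/\Q$ be an elliptic curve. Any two quintic fields over which the torsion of $E$ is larger than $E(\Q)_{\tors}$ are isomorphic.
\end{theorem}

In the notation of \cite{GJ}, these two theorems say that $\mathcal H_\Q(5,G)$ consists of the one-term lists $[H]$ with $H\in\Phi_\Q(5,G)\setminus\{G\}$, and that $h_\Q(5)=1$.

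The proof in \cite{GJ} bounds each primary part of the torsion and then excludes products of primes one at a time. Besides Mazur's theorem and the list of degrees of rational isogenies, it uses Zywina's classification of mod $p$ images \cite{Zywina}, results of \cite{BN,CCRS,Lozano}, machine searches through subgroups of $\GL_2(\Z/25\Z)$ and $\GL_2(\Z/125\Z)$, and the rational points of auxiliary curves of genus $1$ and $2$. The closest later work is that of Im and Kim \cite{IK}. They give Galois-theoretic criteria for the torsion not to grow in a non-Galois extension of prime degree, and they refine Theorem \ref{main1} by removing $\cC_{11}$ and $\cC_{25}$ from the list for non-Galois fields. Recently Najman \cite{N26} determined the whole of $\Phi(5)$ by extensive computations on modular curves.

Here we distinguish only whether $K/\Q$ is Galois. If it is, the answer can be read off from the list of isogeny degrees. If it is not, we show that $E(K)_{\tors}$ embeds in $E'(\Q)$ for a curve $E'$ isogenous to $E$ (Proposition \ref{nongalois}). This is the new step. It disposes at once of $\cC_{15}$, $\cC_{20}$, $\cC_2\times\cC_{10}$, $\cC_{35}$, $\cC_{50}$ and $\cC_{125}$, which are treated separately in \cite{GJ}. Beyond textbook material we use only the theorems of Mazur and Olson above and Theorems \ref{isog} and \ref{modular} below, on all of which the earlier proof also rests. Cremona's tables are needed only to attach labels to the three curves of Theorem \ref{main2}.

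Several ingredients are borrowed. Lemma \ref{basic} is standard, and both it and the use of rational isogenies over Galois fields appear in \cite{GJ,N16}. Applying the Weil pairing over the Galois closure is the argument of \cite[Theorem 4.1]{GJN}. Looking for rational torsion on an isogenous curve is in the spirit of Katz \cite{Katz}, and the chain of quotients in Proposition \ref{inf5} is a device from \cite{Mazur1977}. The curves of Proposition \ref{inf25} are those found by explicit calculation in \cite[\S 6.2]{GJ}.

\subsubsection*{Notation}
A subgroup of $E(\Qbar)$ is called \emph{stable} if $\Gal(\Qbar/\Q)$ maps it to itself. The origin of $E$ is $\cO$, the field of definition of a point $P$ is $\Q(P)$, and the $p$-primary part of $E(F)_{\tors}$ is $E(F)[p^\infty]$. We write $\mu_n=\langle\zeta_n\rangle$ for the Galois module of $n$-th roots of unity, $\varphi$ for Euler's function, and $\mathcal F_5$ for the Frobenius group of order $20$, that is, the group of affine permutations of $\Z/5\Z$. Labels of curves are those of \cite{Cremona}.

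\section{Galois representations and isogenies}\label{sec_prelim}

Let $E/\Q$ be an elliptic curve. The Galois action on $E[n]$ embeds $\Gal(\Q(E[n])/\Q)$ in $\GL_2(\Z/n\Z)$. By the Weil pairing, the determinant of this action is the mod $n$ cyclotomic character.

\begin{lemma}\label{basic}
Let $E/\Q$ be an elliptic curve, $F$ a number field and $p$ a prime.
\begin{enumerate}
\item\label{b1} If $P$ has order $n$ and $\langle P\rangle$ is stable, then Galois acts on $\langle P\rangle$ by a character with values in $(\Z/n\Z)^\times$, and $\Q(P)/\Q$ is Galois with group the image of this character.
\item\label{b2} If $E(F)[p^\infty]$ is not cyclic, then $E[p]\subseteq E(F)$ and $\zeta_p\in F$. In particular, $E(F)[p^\infty]$ is cyclic when $p$ and $[F:\Q]$ are both odd.
\item\label{b3} If $[F:\Q]=5$ and $p\in\{2,3\}$, then $E(F)[p^\infty]=E(\Q)[p^\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
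(\ref{b1}) The stabilizer of $P$ is the kernel of the character.

(\ref{b2}) A non-cyclic finite abelian $p$-group contains $\cC_p\times\cC_p$. So $E[p]\subseteq E(F)$, the Weil pairing gives $\zeta_p\in F$, and $p-1$ divides $[F:\Q]$.

(\ref{b3}) The degree of a point of $E(F)$ of order $p^n>1$ divides both $5$ and $|\GL_2(\Z/p^n\Z)|=p^{4n-3}(p-1)^2(p+1)$. These numbers are coprime.
\end{proof}

A \emph{rational $n$-isogeny} of $E$ is the quotient map by a stable cyclic subgroup of order $n$.

\begin{theorem}[Mazur, Kenku and others; see \cite{Mazur1978,Kenku}]\label{isog}
The degree $n$ of a rational $n$-isogeny of an elliptic curve over $\Q$ belongs to $\{1,\dots,19,21,25,27,37,43,67,163\}$.
\end{theorem}

We also recall two classical facts on modular curves. Neither is used to bound the torsion.

\begin{theorem}\label{modular}
\leavevmode
\begin{enumerate}
\item\label{m11} \textup{(See \cite{Antwerp}.)} The curve $X_0(11)$ has exactly three non-cuspidal rational points. Their $j$-invariants are $-11^2$, $-2^{15}$ and $-11\cdot131^3$, and $-2^{15}$ is a CM $j$-invariant.
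\item\label{m5} \textup{(Klein; see \cite{RS}.)} The elliptic curves $A/\Q$ with $A[5]\simeq\Z/5\Z\oplus\mu_5$ as Galois modules have infinitely many $j$-invariants.
\end{enumerate}
\end{theorem}

\section{Torsion subgroup over a quintic number field}\label{sec_tors}

In this section $E/\Q$ is an elliptic curve, $K$ is a quintic field, and
$$
G=E(\Q)_{\tors},\qquad H=E(K)_{\tors}.
$$
Since $5$ is prime, $\Q(P)=K$ for every $P\in H\setminus G$.

\subsection{Galois quintic fields}

\begin{proposition}\label{galois}
Suppose that $K/\Q$ is Galois and $H\ne G$. Then $H$ is stable, and $(G,H)$ is $(\cC_1,\cC_{11})$ or $(\cC_5,\cC_{25})$.
\end{proposition}

\begin{proof}
As $K$ is Galois, $H$ and its odd part are stable. By Lemma \ref{basic}, the odd part is cyclic and the $2$-primary part consists of rational points. Let $R\in H$ be a point of maximal order $n$. Then $\langle R\rangle$ is the sum of the odd part of $H$ and a group of rational points. Hence $\langle R\rangle$ is stable, and $R\notin G$ because $H\neq G$. So $E$ has a rational $n$-isogeny, and $5\mid\varphi(n)$ by Lemma \ref{basic} (\ref{b1}). The only such $n$ in Theorem \ref{isog} are $11$ and $25$. Both are odd, so $H=\langle R\rangle$.

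If $n=11$, the proper subgroup $G$ is trivial. If $n=25$, then $\Gal(K/\Q)$ acts through the subgroup of order $5$ of $(\Z/25\Z)^\times$, which consists of the classes congruent to $1$ modulo $5$. Therefore $G=\langle 5R\rangle$.
\end{proof}

\subsection{Non-Galois quintic fields}

\begin{proposition}\label{nongalois}
Suppose that $K/\Q$ is not Galois and $H\neq G$. Then there is a rational $5$-isogeny $E\to E'$ that maps $H$ injectively into $E'(\Q)$. Moreover, $(G,H)$ is $(\cC_1,\cC_5)$ or $(\cC_2,\cC_{10})$, and the Galois closure of $K$ is $\Q(E[5])$, with group $\mathcal F_5$.
\end{proposition}

\begin{proof}
Let $L$ be the Galois closure of $K$ and $\Gamma=\Gal(L/\Q)$. As a non-cyclic transitive subgroup of $S_5$, the group $\Gamma$ is dihedral of order $10$, $\mathcal F_5$, $A_5$ or $S_5$. Its abelianization has order $2$, $4$, $1$ or $2$ respectively.

\smallskip
\emph{Only the $5$-primary part grows.} Let $P\in H\setminus G$ have order a power of a prime $p$. By Lemma \ref{basic} (\ref{b3}) we have $p\ge5$. Since $\Q(P)=K$ is not Galois, $\langle P\rangle$ is not stable. Every subgroup of a stable cyclic group is stable, so $E(L)[p^\infty]$ is not cyclic. Thus $E[p]\subseteq E(L)$ and $\zeta_p\in L$, and $\Gamma$ has an abelian quotient of order $p-1\ge4$. This forces $p=5$ and $\Gamma\simeq\mathcal F_5$. From now on let $P$ be a generator of $E(K)[5^\infty]$, which is cyclic by Lemma \ref{basic} (\ref{b2}). Then $H=G+\langle P\rangle$.

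\smallskip
\emph{The conjugates of $P$ form an arithmetic progression.} Choose generators $\sigma,\tau$ of $\Gamma$ with
$$
\sigma^5=\tau^4=1,\qquad \tau\sigma\tau^{-1}=\sigma^2,\qquad \Gal(L/K)=\langle\tau\rangle .
$$
The five conjugates of $P$ are $P_i=\sigma^iP$ for $i\in\Z/5\Z$, and $\tau P_i=P_{2i}$.

On $E[5]$ the element $\tau$ has the eigenvalue $1$, since it fixes $\langle P\rangle$ pointwise. The other eigenvalue is then its determinant. This has order $4$, because $\sigma$ fixes $\zeta_5$ and so $\tau$ restricts to a generator of $\Gal(\Q(\zeta_5)/\Q)$. Hence $-1$ is not an eigenvalue. So $\tau+1$ is injective on $E[5]$, and therefore on $E(L)[5^\infty]$. But
$$
(\tau+1)(P_1-P_2+P_4-P_3)=(P_2-P_4+P_3-P_1)+(P_1-P_2+P_4-P_3)=\cO,
$$
and we conclude that
$$
P_2-P_1=P_4-P_3 .
$$
This says that $Q=P_2-P_1$ is fixed by $\sigma^2$, hence by $\sigma$. Consequently $P_{i+1}-P_i=\sigma^{i-1}Q=Q$ for all $i$, that is,
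$$
P_i=P+iQ .
$$

\smallskip
\emph{The isogeny.} The point $Q$ has order $5$, as $P_5=P\ne P_1$. We have $\sigma Q=Q$ and $\tau Q=\tau(P_1-P_0)=P_2-P_0=2Q$. So $\langle Q\rangle$ is stable and meets $E(K)$ only in $\cO$. The rational $5$-isogeny $\phi\colon E\to E'=E/\langle Q\rangle$ is therefore injective on $H$. It takes the same value at all conjugates of $P$, so $\phi(P)$ is rational. Thus $\phi(H)\subseteq E'(\Q)$.

Since $5$ divides $|H|$, Mazur's theorem for $E'$ gives $H\simeq\cC_5$ or $\cC_{10}$, and then $G$ is the subgroup of index $5$. Finally, $P$ has order $5$, so $K\subseteq\Q(E[5])\subseteq L$ and $L=\Q(E[5])$.
\end{proof}

\subsection{Points of order $11$}

\begin{lemma}\label{lem11}
Up to $\Q$-isomorphism, exactly three elliptic curves over $\Q$ have a point of order $11$ over a quintic field, one for each $j$-invariant in Theorem \ref{modular} (\ref{m11}).
\end{lemma}

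\begin{proof}
By Propositions \ref{galois} and \ref{nongalois} such a point generates a stable subgroup, so only those three $j$-invariants can occur. Fix one of them and a curve $A/\Q$ with this invariant. As $j\ne0,1728$, the curves over $\Q$ with invariant $j$ are the twists $A^\varepsilon$ by characters $\varepsilon$ with $\varepsilon^2=1$. Each has exactly one stable subgroup of order $11$, since $X_0(11)$ has exactly one rational point above $j$.

If Galois acts on this subgroup of $A$ by the character $\psi$, it acts on that of $A^\varepsilon$ by $\varepsilon\psi$. Since $\psi^{10}=1$, there is exactly one $\varepsilon$ with $(\varepsilon\psi)^5=1$, namely $\varepsilon=\psi^5$. For this twist $\varepsilon\psi\neq1$ by Mazur's theorem. By Lemma \ref{basic} (\ref{b1}), a generator of the subgroup has degree $5$ for this twist and for no other.
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

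For existence we refer to Sections \ref{sec_inf} and \ref{sec_ex}, which do not depend on the present section.

\begin{proof}[Proof of Theorem \ref{main1}]
Propositions \ref{galois} and \ref{nongalois} give $\Phi_\Q(5)\subseteq\Phi(1)\cup\{\cC_{11},\cC_{25}\}$. They also show that if the torsion of $E$ grows to a group other than $\cC_{11}$, then $E$ or an isogenous curve has a rational point of order $5$. By Olson's theorem this is impossible if $E$ has CM. Hence $\Phi_\Q^{\cm}(5)\subseteq\Phi^{\cm}(1)\cup\{\cC_{11}\}$.

Conversely, take a quintic field whose Galois closure has group $S_5$, such as the one defined by $x^5-4x+2$. By Proposition \ref{nongalois} no curve gains torsion over it, so $\Phi(1)\subseteq\Phi_\Q(5)$ and $\Phi^{\cm}(1)\subseteq\Phi_\Q^{\cm}(5)$. The group $\cC_{11}$ occurs for a CM curve by Lemma \ref{lem11} with $j=-2^{15}$, and $\cC_{25}$ occurs by Proposition \ref{inf25}.
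\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Propositions \ref{galois} and \ref{nongalois} allow only the pairs listed. The field used in the previous proof realizes $(G,G)$ for every curve with rational torsion $G$, hence for infinitely many $j$-invariants. The pairs with $H=\cC_5,\cC_{10},\cC_{25}$ occur for infinitely many $j$-invariants by Propositions \ref{inf5} and \ref{inf25}. The pair $(\cC_1,\cC_{11})$ occurs for exactly three curves by Lemma \ref{lem11}, and Lemma \ref{labels} identifies them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that the torsion of $E$ grows over quintic fields $K_1$ and $K_2$. By Propositions \ref{galois} and \ref{nongalois}, over each $K_i$ it grows at a single prime $p_i\in\{5,11\}$, and $E$ has a rational $p_i$-isogeny. There is no rational $55$-isogeny, so $p_1=p_2=p$. Each of the four possible pairs $(G,H)$ is determined by $G$ and $p$. So both fields give the same pair, and they are both Galois or both non-Galois.

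If both are Galois, then $K_1K_2$ has odd degree and $E(K_1K_2)[p^\infty]$ is cyclic. Its subgroups $E(K_1)_{\tors}$ and $E(K_2)_{\tors}$ have the same order, so they coincide, and $K_1=K_2$. If neither is Galois, then $K_1$ and $K_2$ are the fixed fields of Sylow $2$-subgroups of $\Gal(\Q(E[5])/\Q)\simeq\mathcal F_5$, so they are conjugate.
\end{proof}

\section{Infinite families with torsion growth over a quintic number field}\label{sec_inf}

In both constructions the curve $E$ is obtained from a curve $A$ by an isogeny of degree $5$ or $25$. A given value of $j(E)$ can arise from only finitely many values of $j(A)$. It is therefore enough to start from infinitely many $j(A)$.

\subsection{$(\cC_1,\cC_5)$ and $(\cC_2,\cC_{10})$}

\begin{proposition}\label{inf5}
Each of the pairs $(\cC_1,\cC_5)$ and $(\cC_2,\cC_{10})$ occurs for infinitely many $j$-invariants.
\end{proposition}

\begin{proof}
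Take $A_0=A$ with $A(\Q)_{\tors}\simeq\cC_5$ (resp.\ $\cC_{10}$). As long as $A_i$ has a rational point of order $5$, let $\phi_i\colon A_i\to A_{i+1}$ be the quotient by the group it generates. The determinant on $A_i[5]$ is cyclotomic, so $\phi_i(A_i[5])\simeq\mu_5$. Each $\phi_i$ is injective on any copy of $\mu_5$, because its kernel consists of rational points. Hence the composite $A_0\to A_i$ never kills $A_0[5]$, and so it is a rational $5^i$-isogeny. By Theorem \ref{isog} the chain stops at a curve $E=A_k$ with $k\in\{1,2\}$. This curve has no rational point of order $5$, and the $\phi_i$ preserve the torsion prime to $5$. Thus $E(\Q)_{\tors}\simeq\cC_1$ (resp.\ $\cC_2$).

The subgroup $\phi_{k-1}(A_{k-1}[5])$ and the determinant on $E[5]$ give an exact sequence of Galois modules
$$
0\longrightarrow\mu_5\longrightarrow E[5]\longrightarrow\Z/5\Z\longrightarrow0 .
$$
The fibre above $1$ is a $\mu_5$-torsor without rational points. By Kummer theory it is isomorphic, as a Galois set, to the set of roots of $x^5-a$ for some $a\in\Q^\times$ that is not a fifth power. This polynomial is irreducible, so $E$ gains a point of order $5$ over the non-Galois quintic field $\Q(\sqrt[5]{a})$. By Proposition \ref{nongalois} its torsion there is $\cC_5$ (resp.\ $\cC_{10}$).
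\end{proof}

\subsection{$(\cC_5,\cC_{25})$}

\begin{proposition}\label{inf25}
The pair $(\cC_5,\cC_{25})$ occurs for infinitely many $j$-invariants.
\end{proposition}

\begin{proof}
Take $A$ as in Theorem \ref{modular} (\ref{m5}), and write $A[5]=\langle T\rangle\oplus M$ with $T$ rational and $M$ stable. Let $\phi\colon A\to E=A/M$ be the quotient map. Choose $S\in A(\Qbar)$ with $5S=T$ and put $R=\phi(S)$. Then $5R=\phi(T)$ has order $5$, so $R$ has order $25$. For $g\in\Gal(\Qbar/\Q)$ we have $gS-S\in A[5]$, and hence
$$
gR-R\in\phi(A[5])=\langle5R\rangle .
$$
So $\langle R\rangle$ is stable, with a character congruent to $1$ modulo $5$. By Lemma \ref{basic} (\ref{b1}), $\Q(R)$ is Galois of degree $1$ or $5$. Mazur's theorem excludes degree $1$, and Proposition \ref{galois} gives the pair $(\cC_5,\cC_{25})$.
\end{proof}

\section{Examples}\label{sec_ex}

It remains to name the three curves of Lemma \ref{lem11}. According to \cite{Cremona}, each row of Table \ref{tab121} gives two curves $E,E'$ of conductor $11^2$ and negative discriminant that are joined by a rational $11$-isogeny. Here $c_6$ is the usual invariant of a minimal Weierstrass equation. Only its sign matters, and this depends only on the curve over $\R$.

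\begin{table}[h]
\begin{tabular}{|c|c|r|c|r|}
\hline
$E$ & $j(E)$ & $c_6(E)$ & $E'$ & $c_6(E')$\\
\hline
\texttt{121a2} & $-11^2$ & $-6925193$ & \texttt{121a1} & $54703$\\
\texttt{121b1} & $-2^{15}$ & $-6776$ & \texttt{121b2} & $9018856$\\
\texttt{121c2} & $-11\cdot131^3$ & $-72809693$ & \texttt{121c1} & $5203$\\
\hline
\end{tabular}
\medskip
\caption{Rational $11$-isogenies $E\to E'$ in conductor $121$.}\label{tab121}
\end{table}

\begin{lemma}\label{labels}
Each of \texttt{121a2}, \texttt{121b1} and \texttt{121c2} has a point of order $11$ over the quintic field $\Q(\zeta_{11}+\zeta_{11}^{-1})$.
\end{lemma}

\begin{proof}
Let $C$ be the kernel of $E\to E'$. Its character is unramified at all primes other than $11$ and has order prime to $11$. By the Kronecker--Weber theorem, $C\subseteq E(\Q(\zeta_{11}))$. We must show that complex conjugation acts on $C$ by $+1$ rather than $-1$.

A real elliptic curve with negative discriminant is isomorphic, compatibly with complex conjugation, to the Tate curve $\mathbb C^\times/q^\Z$ for a unique $q\in(-1,0)$ \cite[Theorem V.2.3]{Silverman}. The Tate curve has $c_6=-E_6(q)=-1+504q+\cdots$, where $E_6$ is the Eisenstein series of weight $6$. The zeros of $E_6$ in the upper half plane are simple and form the $\operatorname{SL}_2(\Z)$-orbit of $i$, and the only one with real part $1/2$ is $(1+i)/2$. So for $q\in(-1,0)$ we have $c_6<0$ if and only if $|q|<e^{-\pi}$.

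By Table \ref{tab121}, the parameter $q$ of $E$ satisfies $|q|<e^{-\pi}$. The $(-1)$-eigenspace of conjugation on $E[11]$ is $\mu_{11}$. If $C$ were this subgroup, then $E'$ would have parameter $q^{11}$, and so $c_6(E')<0$. This contradicts the table.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Antwerp}
B.J. Birch and W. Kuyk (eds.), \emph{Modular Functions of One Variable IV}. Lecture Notes in Mathematics \textbf{476}, Springer, 1975.

\bibitem{BN}
P. Bruin and F. Najman, \emph{A criterion to rule out torsion groups for elliptic curves over number fields}. Res. Number Theory \textbf{2} (2016), Art. 3.

\bibitem{CCRS}
P.L. Clark, P. Corn, A. Rice, and J. Stankewicz, \emph{Computation on elliptic curves with complex multiplication}. LMS J. Comput. Math. \textbf{17} (2014), 509--535.

\bibitem{Cremona}
J.E. Cremona, \emph{Elliptic curve data}. \url{http://johncremona.github.io/ecdata/}.

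\bibitem{GJ}
E. Gonz\'alez--Jim\'enez, \emph{Complete classification of the torsion structures of rational elliptic curves over quintic number fields}. J. Algebra \textbf{478} (2017), 484--505. arXiv:1607.01920.

\bibitem{GJN}
E. Gonz\'alez--Jim\'enez and F. Najman, \emph{Growth of torsion groups of elliptic curves upon base change}. Math. Comp. \textbf{89} (2020), 1457--1485. arXiv:1609.02515.

\bibitem{IK}
B.-H. Im and H. Kim, \emph{Stability of torsion subgroups of elliptic curves over non-Galois extensions of odd prime degree}. arXiv:2510.18194.

\bibitem{Katz}
N.M. Katz, \emph{Galois properties of torsion points on abelian varieties}. Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{Kenku}
M.A. Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}. J. Number Theory \textbf{15} (1982), 199--202.

\bibitem{Lozano}
\'A. Lozano--Robledo, \emph{On the field of definition of $p$-torsion points on elliptic curves over the rationals}. Math. Ann. \textbf{357} (2013), 279--305.

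\bibitem{Mazur1977}
B. Mazur, \emph{Modular curves and the Eisenstein ideal}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 33--186.

\bibitem{Mazur1978}
B. Mazur, \emph{Rational isogenies of prime degree}. Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{N16}
F. Najman, \emph{Torsion of rational elliptic curves over cubic fields and sporadic points on $X_1(n)$}. Math. Res. Lett. \textbf{23} (2016), 245--272.

\bibitem{N26}
F. Najman, \emph{Classification of torsion of elliptic curves over quintic fields}. arXiv:2609.12846.

\bibitem{Olson}
L. Olson, \emph{Points of finite order on elliptic curves with complex multiplication}. Manuscripta Math. \textbf{14} (1974), 195--205.

\bibitem{RS}
K. Rubin and A. Silverberg, \emph{Families of elliptic curves with constant mod $p$ representations}. In: Elliptic Curves, Modular Forms, and Fermat's Last Theorem (Hong Kong, 1993), International Press, 1995, 148--161.

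\bibitem{Silverman}
J.H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}. Graduate Texts in Mathematics \textbf{151}, Springer, 1994.

\bibitem{Zywina}
D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}. arXiv:1508.07660.

\end{thebibliography}
\end{document}
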